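\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{PropA}{Proposition A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{CorD}{Corollary D}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\md}{mod}
\newcommand{\sCM}{\underline{\operatorname{CM}}}
\newcommand{\smod}{\underline{\operatorname{mod}}\,}
\newcommand{\Z}{\mathbb{Z}}
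\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}
\title[Maximal modification algebras of quotient singularities]{On the maximal modification algebras of cyclic quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reflexive module over a Gorenstein normal domain is \textit{modifying} if its endomorphism ring is Cohen--Macaulay. The modules that give noncommutative crepant resolutions are maximal with this property. Iyama and Wemyss proved the converse in dimension three, provided that one such resolution exists. We show that the converse is false in every dimension $d\geq 5$. Specifically, we
\begin{itemize}
\item construct isolated cyclic quotient singularities having maximal modification algebras of infinite global dimension;
\item show that one such singularity may have arbitrarily many maximal modification algebras that are pairwise not derived equivalent; and
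\item obtain, for each $n\geq 4$, an $n$-Calabi--Yau category with a cluster tilting object and a maximal rigid object that is not cluster tilting.
\end{itemize}
The five-dimensional singularity $\frac{1}{59}(14,15,48,49,51)$ is an explicit counterexample.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Maximal modification algebras (MMAs) were introduced by Iyama and Wemyss \cite{IW} as noncommutative minimal models. The smooth ones are Van den Bergh's noncommutative crepant resolutions (NCCRs) \cite{VdB}. Suppose that a three-dimensional Gorenstein normal local domain has an NCCR. Then, by \cite[Proposition 1.13, Theorem 1.19, Corollary 1.17]{IW},
\begin{enumerate}
\item[(i)] each of its MMAs is an NCCR;
\item[(ii)] each modifying module is a summand of a module that gives an NCCR; and
\item[(iii)] all of its MMAs are derived equivalent.
\end{enumerate}
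Thus an NCCR can be built by adding one summand at a time, and no choice leads to a dead end. To our knowledge it has been open whether this remains true in higher dimension. We show that all three statements fail in every dimension $d\geq5$, already for isolated quotients by groups of prime order. We do not settle the case $d=4$.

The proof has three steps. Let $R=S^G$ be an isolated Gorenstein quotient of $S=k[x_1,\ldots,x_d]$ by a group of prime order $p$. In section \ref{sec:corners} we remove from $S$ the rank one summands indexed by a set $\Theta$ of nontrivial characters, and study the modules that may be put in their place. Write $N$ for the sum of the remaining summands.

\begin{PropA}
The stable category of graded Cohen--Macaulay $\End_R(N)$-modules is equivalent to the stable module category of the corner $\E_\Theta$ of the exterior algebra determined by $\Theta$.
\end{PropA}

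In section \ref{sec:labels} we label the arrows of a gentle algebra $B$ with five vertices by squarefree monomials. For a suitable group, the labeling identifies $\E_\Theta$ with a disjoint union of copies of the repetitive category of $B$. Modifying modules then correspond to the objects of $D^b(\md B)$ that we call \textit{$\nu$-rigid} (Definition \ref{def:rigid}). These are studied in section \ref{sec:torus} by means of curves on a flat torus.

\begin{ThmB}
If $d\geq5$, then $D^b(\md B)$ contains a maximal $\nu$-rigid object with only three indecomposable summands.
\end{ThmB}

Five summands of $S$ can therefore be traded for three, after which nothing more can be added. In section \ref{sec:mma} we deduce our main theorem.

\begin{ThmC}
Let $d\geq5$ and $r\geq1$. For every sufficiently large prime $p$ there is a subgroup $G\subset\operatorname{SL}_d(k)$ of order $p$ such that $\widehat R=k[[x_1,\ldots,x_d]]^G$ is an isolated singularity with the following property. For each $0\leq s\leq r$ there is a maximal modifying Cohen--Macaulay $\widehat R$-module $T_s$, having $\widehat R$ as a summand, such that
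\begin{enumerate}
\item $T_s$ has exactly $p-2s$ non-isomorphic indecomposable summands;
\item $\End_{\widehat R}(T_0)$ is an NCCR, while $\End_{\widehat R}(T_s)$ has infinite global dimension for $s\geq1$;
\item for $s\geq 1$, $T_s$ is not a summand of any module that gives an NCCR; and
\item the algebras $\End_{\widehat R}(T_s)$ are pairwise not derived equivalent.
\end{enumerate}
\end{ThmC}

\begin{CorD}
For each $n\geq4$ there is a Hom-finite algebraic $n$-Calabi--Yau triangulated category that has both an $n$-cluster tilting object and a maximal $n$-rigid object which is not $n$-cluster tilting.
\end{CorD}

There is no such category for $n=2$ \cite{ZZ2}, nor among the higher cluster categories of hereditary algebras \cite{Wr,ZZ1}.

The closest earlier work concerns finite-dimensional algebras. Bondal's quiver has an exceptional object that does not extend to a full exceptional collection \cite{Ku}. Liu and Zhou \cite{LZ}, and Jin, Schroll, and Wang \cite{JSW}, found presilting objects over gentle algebras that have no silting complement; see also \cite{Ka}. The underlying obstruction is a torus with one boundary component and vanishing winding numbers, and we take this idea from their work. Their results do not apply to modifying modules directly. A modifying module satisfies Ext vanishing in only $d-2$ degrees, so it is not known in advance to come from a presilting object, and the vanishing is required along a whole orbit of the Serre functor. Passing from $R$ to $\End_R(N)$ is a form of Calabi--Yau reduction \cite{IY,IW2}, and a related description of stable categories is given in \cite{AIR}. For recent results on MMAs in dimension three, see \cite{Hi}.

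\medskip
\textbf{Conventions:} We work over an algebraically closed field $k$ of characteristic zero, and $D=\Hom_k(-,k)$. Modules are finitely generated, and CM means maximal Cohen--Macaulay over the commutative base ring. Modules over endomorphism rings are right modules. Modules over a quiver algebra or a $k$-linear category are finite-dimensional covariant representations, and $ba$ denotes the path $a$ followed by $b$. The degree shift is written $(1)$, with $V(1)_n=V_{n+1}$, and the suspension is written $[1]$.

\subsection{Modifying modules and cyclic quotients}\label{sec:defs}

\begin{Definition}[\cite{VdB,IW}]
Let $R$ be a Gorenstein normal domain. A reflexive $R$-module $T$ is \textit{modifying} if $\End_R(T)$ is CM. It is \textit{maximal modifying} if, in addition, every reflexive module $X$ with $T\oplus X$ modifying lies in $\add T$; in this case $\End_R(T)$ is an \textit{MMA}. If $T\neq 0$ is modifying and $\End_R(T)$ has finite global dimension, then $\End_R(T)$ is an \textit{NCCR}.
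\end{Definition}

An object $T$ of a triangulated category is \textit{$n$-rigid} if $\Hom(T,T[i])=0$ for $0<i<n$. In an $n$-Calabi--Yau category it is \textit{$n$-cluster tilting} if, in addition, every $X$ with $\Hom(T,X[i])=0$ for $0<i<n$ lies in $\add T$.

\begin{Notation}\label{not:quotient}
Let $p$ be a prime, $d\geq 3$, and let $a_1,\ldots,a_d\in\Z/p$ be nonzero with sum zero. The group $G=\mu_p$ acts on $S=k[x_1,\ldots,x_d]$ with these weights, and we grade $S$ by
$$L=\Z/p\times\Z,\qquad \deg x_l=(a_l,1).$$
Let $S_\chi\subset S$ be the subspace of weight $\chi\in\Z/p$, and set $M_\chi=S_{-\chi}$. Then $R=M_0$ is a $\Z$-graded Gorenstein normal domain with an isolated singularity, denoted $\frac1p(a_1,\ldots,a_d)$. Its completion is $\widehat R$. The modules $M_\chi$ are pairwise non-isomorphic CM modules of rank one, and $\Hom_R(M_\psi,M_\chi)=S_{\psi-\chi}$. The algebra $\Lambda=\End_R(S)$ is the skew group algebra. It is an NCCR, and its graded modules are the $L$-graded $S$-modules.
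\end{Notation}

\begin{Example}\label{ex:intro}
The skew group algebra of $\frac1{59}(14,15,48,49,51)$ is an NCCR with $59$ indecomposable projectives. We will see in Example \ref{ex:59} that $M_1,M_6,M_7,M_{21},M_{25}$ can be replaced by three other modules to give an MMA with $57$ indecomposable projectives and infinite global dimension.
\end{Example}

\section{Corners of exterior algebras}\label{sec:corners}

Throughout this section we fix a subset $\Theta\subset\Z/p$ with $0\notin\Theta$, and set
$$N=\bigoplus_{\chi\notin\Theta}M_\chi,\qquad C=\End_R(N)=e\Lambda e,\qquad F=\Hom_R(N,-),$$
where $e\in\Lambda$ is the projection onto $N$. Note that $R$ is a summand of $N$.

\subsection{Modifying modules and Ext vanishing}

Recall that $F$ is an equivalence from reflexive $R$-modules to $C$-modules that are reflexive over $R$ \cite[Lemma 2.5]{IW}. If $X$ is reflexive, then the trace pairing gives an isomorphism
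\begin{equation}\label{eq:trace}
\Hom_R(X,N)\cong\Hom_R(FX,R),
\end{equation}
since both sides are reflexive and the pairing is perfect in codimension one. Taking $X=N$ shows that $C$ is a symmetric $R$-order. In particular, $C$ is Iwanaga--Gorenstein and its Gorenstein projective modules are its CM modules.

\begin{Lemma}\label{lem:depth}
The following hold for graded modules over $R$, and for arbitrary modules after completion.
\begin{enumerate}
\item Let $Y$ and $Z$ be CM $C$-modules. Then $\Hom_C(Y,Z)$ is CM if and only if $\Ext^i_C(Y,Z)=0$ for $1\leq i\leq d-2$.
\item Let $X$ be a reflexive $R$-module. Then $N\oplus X$ is modifying if and only if $FX$ is CM and $\Ext^i_C(FX,FX)=0$ for $1\leq i\leq d-2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Write $Y=FX$. As an $R$-module, $X$ is a summand of $Y$. Thus $X$ is CM, and so it is locally free away from the singular point $\mathfrak m$. It follows that $Y$ is projective away from $\mathfrak m$, and that $\Ext^i_C(Y,Z)$ has finite length for $i>0$.

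Apply $\Hom_C(-,Z)$ to a projective resolution of $Y$. The result is a complex $K$ of CM modules in nonnegative degrees, so $H^i_{\mathfrak m}(K)=0$ for $i<d$. Taking local cohomology of the triangle $H^0(K)\to K\to\tau_{\geq1}K$, we find that $H^0_{\mathfrak m}$ and $H^1_{\mathfrak m}$ vanish on $\Hom_C(Y,Z)$, and that
$$H^{i+1}_{\mathfrak m}(\Hom_C(Y,Z))\cong\Ext^i_C(Y,Z)\qquad\text{for }1\leq i\leq d-2.$$

(2) The module $\End_R(N\oplus X)$ is the direct sum of $C$, $FX$, $\Hom_R(X,N)$, and $\End_C(FX)$. The claim follows from (\ref{eq:trace}) and (1).
\end{proof}

\subsection{Koszul duality}

Let $A$ be the exterior algebra on $\xi_1,\ldots,\xi_d$, graded by $L$ with $\deg\xi_l=-\deg x_l$. For $I\subseteq\{1,\ldots,d\}$ we write $\xi_I=\prod_{l\in I}\xi_l$, with the factors in increasing order.

\begin{Definition}
The \textit{corner} $\E_\Theta$ is the $k$-linear category with objects $\Theta\times\Z\subset L$ in which the space of morphisms from $v$ to $u$ is $A_{u-v}$. Composition is multiplication in $A$.
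\end{Definition}

The socle of $A$ has degree $(0,-d)$, and $\Theta\times\Z$ is stable under translation by this element. Hence the projective and injective $\E_\Theta$-modules coincide, and the stable category $\smod\E_\Theta$ is triangulated. We write $(1)$ for the shift by $(0,1)\in L$.

\begin{Proposition}\label{prop:koszul}
There is a triangle equivalence $\Phi:\sCM^{\Z}C\to\smod\E_\Theta$ such that $\Phi(Y(1))\cong\Phi(Y)(1)[1]$.
\end{Proposition}

\begin{proof}
Consider the Bernstein--Gelfand--Gelfand functor
$$D^b(\gr^LA)\to D^b(\gr^LS),\qquad V\mapsto\Big(\bigoplus_{v=(\chi,n)}S(-v)\otimes V_v\,[n],\ \ \sum_lx_l\otimes\xi_l\Big).$$
It is an equivalence by \cite[Theorem 2.12.6]{BGS}, applied to the Koszul algebra $\Lambda$. It transforms $(1)$ into $(1)[-1]$. Up to suspension, it sends the simple $A$-module in degree $v$ to $S(-v)$, and the injective hull of this simple module to the Koszul resolution of $k(-v)$.

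Let $\mathcal T\subset D^b(\gr^LS)=D^b(\gr\Lambda)$ be the thick subcategory generated by
$$k(-v)\ \text{ for }v\in\Theta\times\Z,\qquad\text{and}\qquad S(-v)\ \text{ for }v\notin\Theta\times\Z.$$
We compute the quotient by $\mathcal T$ in two ways. Each time we use that the bounded derived category of a Serre quotient is the corresponding Verdier quotient \cite[Theorem 3.2]{Mi}.

The algebra $\Lambda/\Lambda e\Lambda$ is finite-dimensional, because $S$ is locally free away from $\mathfrak m$ and $R\in\add N$. Thus the first family generates the kernel of the quotient functor $\gr\Lambda\to\gr C$, and dividing by it gives $D^b(\gr C)$. The second family then becomes the family of indecomposable graded projective $C$-modules. By Buchweitz's theorem \cite[Theorem 4.4.1]{Bu}, the quotient by $\mathcal T$ is $\sCM^\Z C$.

On the exterior side, the second family consists of the simple modules with degrees outside $\Theta\times\Z$. Dividing by it gives $D^b(\md\E_\Theta)$. The first family then becomes the family of indecomposable injective $\E_\Theta$-modules. By \cite[Theorem 2.1]{Ri}, the quotient by $\mathcal T$ is $\smod\E_\Theta$.
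\end{proof}

\section{A gentle algebra labeled by monomials}\label{sec:labels}

From now on $d\geq5$. In this section we choose $G$ and $\Theta$ so that the corner $\E_\Theta$ is described by a fixed gentle algebra.

\subsection{The labeling}

Let $B$ be the path algebra of the quiver
$$\xymatrix@R=1em@C=3.5em{&&3\ar[dr]^{c}&\\ 1\ar@<.5ex>[r]^{a}\ar@<-.5ex>[r]_{a'}&2\ar[ur]^{b}\ar[dr]_{b'}&&5\\ &&4\ar[ur]_{c'}&}$$
modulo the relations $ba'=b'a=cb=c'b'=0$. It is a gentle algebra of finite global dimension. Its maximal nonzero paths are $ba$, $b'a'$, $c$, and $c'$. We label the arrows by
\begin{equation}\label{eq:labels}
a\mapsto\xi_2\xi_3,\quad a'\mapsto\xi_1\xi_4,\quad b\mapsto\xi_1,\quad b'\mapsto\xi_2,\quad c\mapsto\xi_1\xi_5,\quad c'\mapsto\xi_2\xi_4.
\end{equation}
A path is zero in $B$ exactly when the product of its labels is zero in $A$.

To keep track of degrees, let $\Gamma=\Z^3\oplus\Z^{d-5}$. In the first summand set
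$$\epsilon_1=(1,0,0),\quad\epsilon_2=(1,0,1),\quad\epsilon_3=(0,1,0),\quad\epsilon_4=(0,1,1),\quad\epsilon_5=(0,1,3),$$
$$q_1=(0,0,0),\quad q_2=(1,1,1),\quad q_3=(2,1,1),\quad q_4=(2,1,2),\quad q_5=(3,2,4),$$
and let $\epsilon_6,\ldots,\epsilon_d$ be the standard basis of the second summand. Put $\epsilon_I=\sum_{l\in I}\epsilon_l$ and
$$w=\epsilon_1+\cdots+\epsilon_d=(2,3,5,1,\ldots,1).$$
For $q\in\Gamma$ let $|q|$ be the sum of all coordinates except the third, so that $|\epsilon_l|=1$ for every $l$. The next lemma is a finite check, carried out in Appendix \ref{app}.

\begin{Lemma}\label{lem:monomials}
Suppose $\epsilon_I=q_j-q_i+mw$ with $m\in\Z$. Then $m\in\{0,1\}$. The monomials $\xi_I$ that occur with $m=0$ are, up to sign, the labels of the nonzero paths from $i$ to $j$ in $B$, and distinct paths give distinct monomials. The sets $I$ that occur with $m=1$ are the complements of the sets $J$ with $\epsilon_J=q_i-q_j$.
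\end{Lemma}

\subsection{The choice of group}\label{sec:group}

Consider the finite set
$$\Omega=\{\epsilon_I+q_i-q_j\ |\ I\subseteq\{1,\ldots,d\},\ 1\leq i,j\leq5\}\subset\Gamma.$$
Since $w$ is primitive, $\Gamma/\Z w$ is free. We may therefore choose a homomorphism $\phi:\Gamma\to\Z$ that vanishes on $w$ and on no element of $\Omega\setminus\Z w$. Fix $r\geq1$, and let $p$ be a prime larger than $r\cdot\#\Omega$ and larger than the absolute value of every element of $\phi(\Omega)$. Write $\bar\phi$ for the reduction of $\phi$ modulo $p$. Then
\begin{equation}\label{eq:separate}
\text{for }\omega\in\Omega,\qquad\bar\phi(\omega)=0\iff\omega\in\Z w.
\end{equation}
In particular, the weights $a_l=\bar\phi(\epsilon_l)$ are nonzero with sum zero, and the five elements $\bar\phi(q_i)$ are distinct. We use these weights in Notation \ref{not:quotient}.

The set $\bar\phi(\Omega)$ is stable under negation, as one sees by replacing $I$ with its complement. Since $p>r\cdot\#\Omega$, we can choose $t_1,\ldots,t_r\in\Z/p$ one after another so that
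\begin{equation}\label{eq:translates}
t_h\neq\bar\phi(q_i)\ \text{ for all }h,i,\qquad t_h-t_{h'}\notin\bar\phi(\Omega)\ \text{ for }h\neq h'.
\end{equation}
Fix $1\leq s\leq r$ and set
$$\Theta=\{t_h-\bar\phi(q_i)\ |\ 1\leq h\leq s,\ 1\leq i\leq5\}.$$
This set has $5s$ elements and does not contain $0$. Let $N$, $C$, and $F$ be as in section \ref{sec:corners}.

\begin{Definition}\label{def:rigid}
Let $\D=D^b(\md B)$, let $\mathbb S$ be its Serre functor, and set $\nu=\mathbb S[1-d]$. An object $X\in\D$ is \textit{$\nu$-rigid} if
$$\Hom_\D(X,\nu^jX[i])=0\qquad\text{for all }j\in\Z\text{ and }1\leq i\leq d-2.$$
It is \textit{maximal $\nu$-rigid} if, in addition, every indecomposable $Y$ with $X\oplus Y$ $\nu$-rigid is a summand of some $\nu^jX$.
\end{Definition}

\begin{Proposition}\label{prop:realize}
There is a decomposition into mutually orthogonal triangulated subcategories
$$\sCM^\Z C=\prod_{h=1}^s\prod_{n=0}^{d-1}\D_h(n),$$
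where each $\D_h$ is equivalent to $\D$, and the shift $(-d)$ acts on $\D_h$ as $\nu$. Consequently, for $Y\in\D_h$, $Z\in\D_{h'}$, and $i\geq1$,
\begin{equation}\label{eq:ext}
\Ext^i_C(Y,Z)\cong\begin{cases}\bigoplus_{j\in\Z}\Hom_\D(Y,\nu^jZ[i])&\text{if }h=h',\\ 0&\text{if }h\neq h'.\end{cases}
\end{equation}
\end{Proposition}

\begin{proof}
Each object of $\E_\Theta$ can be written uniquely as
$$\big(t_h-\bar\phi(q_i),\ n-|q_i|-md\big),\qquad 0\leq n<d,\quad m\in\Z.$$
Denote it by $(h,n;i,m)$. Suppose that $\xi_I$ is a morphism from $(h,n;i,m)$ to $(h',n';j,m')$. Comparing weights and using (\ref{eq:separate}) and (\ref{eq:translates}), we get $h=h'$ and $\epsilon_I\in q_j-q_i+\Z w$. Comparing degrees, we then get
$$n=n',\qquad\epsilon_I=q_j-q_i+(m'-m)w.$$
Conversely, any $I$ satisfying these conditions gives a morphism. Thus $\E_\Theta$ is the disjoint union of $sd$ copies, indexed by $(h,n)$, of one category $\E$ with objects $(i,m)$. The shift $(1)$ permutes the copies with a given $h$ cyclically.

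We claim that $\E$ is the repetitive category of $B$. By Lemma \ref{lem:monomials}, there are no morphisms unless $m'-m\in\{0,1\}$, and the labeling (\ref{eq:labels}) identifies the morphisms $(i,m)\to(j,m)$ with $e_jBe_i$, compatibly with composition. For $x:(i,m)\to(j,m+1)$ and $y\in e_iBe_j$, set
$$\langle x,y\rangle=(-1)^{(d-1)|q_i|}\int yx,$$
where $\int$ is the coefficient of $\xi_1\cdots\xi_d$. This pairing is perfect by the last statement of Lemma \ref{lem:monomials}. For a path $z$ we have $\langle zx,y\rangle=\langle x,yz\rangle$ by associativity. We also have $\langle xz,y\rangle=\langle x,zy\rangle$, because moving a path $z:i'\to i$ from one end of a top degree product to the other gives the sign $(-1)^{(d-1)(|q_i|-|q_{i'}|)}$. Hence the morphisms that raise $m$ by one form the bimodule $DB$, which proves the claim.

Since $B$ has finite global dimension, Happel's theorem \cite[Theorem II.4.9]{Ha} gives $\smod\E\simeq\D$. The decomposition now follows from Proposition \ref{prop:koszul}. The shift $(-d)$ is the Nakayama functor of the repetitive category, so it equals $\mathbb S[1]$ on $\smod\E$. Therefore $\Phi(Y(-d))\cong\mathbb S\Phi(Y)[1-d]=\nu\Phi(Y)$. Finally, $\Ext^i_C(Y,Z)$ is the sum over $n\in\Z$ of the spaces of morphisms $Y\to Z(n)[i]$ in $\sCM^\Z C$, and this gives (\ref{eq:ext}).
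\end{proof}

\section{Rigid objects on the torus}\label{sec:torus}

In this section we construct a maximal $\nu$-rigid object of $\D$ with three summands.

\begin{Notation}
Set $\tau=\mathbb S[-1]$ and $\kappa=d-2\geq3$. Then $\tau^j[n]=\nu^j[n+j\kappa]$. We call $n+j\kappa$ the \textit{level} of the functor $\tau^j[n]$, and we call the functor \textit{forbidden} if its level lies in $[1,\kappa]$. Thus $X$ is $\nu$-rigid if and only if $\Hom(X,HX)=0$ for every forbidden $H$. By Serre duality,
\begin{equation}\label{eq:serre}
\Hom(X,HY)\cong D\Hom(Y,H^{-1}\tau X[1]),
\end{equation}
and $H^{-1}\tau[1]$ is forbidden if and only if $H$ is.
\end{Notation}

\subsection{Boundary objects}

Let $P_i$ and $I_i$ be the indecomposable projective and injective $B$-modules at the vertex $i$, and let $V_z$ be the uniserial module of a nonzero path $z$. Then $P_3=V_c$, so $\mathbb SV_c=I_3=V_{ba}$. The module $V_{ba}$ has the projective resolution
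$$0\to P_5\xrightarrow{\ c\ }P_3\xrightarrow{\ b\ }P_2\xrightarrow{\ a'\ }P_1.$$
The Nakayama functor takes this complex to $I_5\to I_3\to I_2\to I_1$, whose only cohomology is the kernel $V_{c'}$ of the first map. Hence $\mathbb SV_{ba}=V_{c'}[3]$. The same computations hold with primed and unprimed arrows exchanged. Setting $Q_j=\tau^jP_3$, we obtain
\begin{equation}\label{eq:Q}
Q_0=V_c,\quad Q_1=V_{ba}[-1],\quad Q_2=V_{c'}[1],\quad Q_3=V_{b'a'},\quad Q_{j+4}=Q_j[2].
\end{equation}

Let $\Q$ be the set of isomorphism classes of the objects $Q_j[n]$. By (\ref{eq:Q}), $\Q\cong\Z^2/\Z(4,-2)$. Put
$$\rho=4\kappa-2.$$
We may then define the \textit{level} of $Q_j[n]$ to be $n+j\kappa\in\Z/\rho$, and its \textit{height} to be $n+j/2$. The objects of level zero are exactly the $\nu^jQ_0$.

\begin{Definition}
The \textit{ends} of $X\in\D$ are the objects $E\in\Q$ with $\Hom(X,E)\neq0$, each counted with multiplicity $\dim\Hom(X,E)$.
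\end{Definition}

\begin{Lemma}\label{lem:W}
There are objects $W_0=0$, $W_1=Q_0$, $W_2$, $W_3$ and triangles
\begin{equation}\label{eq:W}
W_{l-1}[-1]\to Q_{l-1}\to W_l\to W_{l-1}\qquad(l=1,2,3)
\end{equation}
such that $W_l$ has exactly two ends, $Q_0$ and $Q_l[1]$. The object $U=W_1\oplus W_2\oplus W_3$ is $\nu$-rigid.
\end{Lemma}

\begin{proof}
The space $\Hom(Q_0,E)$ is the component of $H^0(E)$ at the vertex $3$. By (\ref{eq:Q}), the ends of $Q_0$ are $Q_0$ and $Q_1[1]$. Given $W_l$ with $l\leq2$, let $W_{l+1}$ be the cone of a nonzero map $W_l[-1]\to Q_l$. Apply $\Hom(-,E)$ to the resulting triangle. The connecting map $\Hom(Q_l,Q_l)\to\Hom(W_l,Q_l[1])$ is an isomorphism, and every other connecting map has zero source or zero target. So the ends of $W_{l+1}$ are $Q_0$ and $Q_{l+1}[1]$.

By (\ref{eq:serre}), it remains to show that $\Hom(W_l,HW_{l'})=0$ for $H$ forbidden and $l'\leq l$. The object $W_{l'}$ is an iterated extension of $Q_0,\ldots,Q_{l'-1}$. If this space is nonzero, then $HQ_i$ is an end of $W_l$ for some $0\leq i<l$. The level of $H$ is then congruent to $-i\kappa$ or to $(l-i)\kappa+1$ modulo $\rho$, that is, to one of
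$$\rho,\quad3\kappa-2,\quad2\kappa-2,\quad\kappa+1,\quad2\kappa+1,\quad3\kappa+1.$$
Since $\kappa\geq3$, these numbers all lie in $[\kappa+1,\rho]$. Hence $H$ is not forbidden.
\end{proof}

\subsection{The flat model}

Recall that the derived category of a gentle algebra is described by a marked surface $\Sigma$ with a line field \cite{HKK,LP,OPS,APS}. The surface is the thickening of a ribbon graph. For our algebra the vertices of this graph are the four maximal paths, and the edge $i$ joins the two maximal paths that pass through the vertex $i$ of the quiver. The edges at $ba$, $b'a'$, $c$, $c'$ are ordered as
$$(1,2,3),\qquad(1,2,4),\qquad(3,5),\qquad(4,5).$$
This is a subdivided theta graph whose three branches have the same cyclic order at both trivalent vertices. Thus $\Sigma$ is a torus with one boundary component, which carries four marked points.

The cycles of edges $(1,2)$ and $(2,3,5,4)$ are simple closed curves that form a basis of $H_1(\Sigma,\Z)$. They are the curves of the band complexes
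\begin{equation}\label{eq:bands}
P_2\xrightarrow{\ a+a'\ }P_1\qquad\text{and}\qquad P_5\xrightarrow{(c,c')}P_3\oplus P_4\xrightarrow{(b,b')}P_2,
\end{equation}
and so they have winding number zero. A line field is determined up to homotopy by its winding numbers on such a basis. We may therefore take $\Sigma$ to be $\mathbb R^2/\Z^2$ with a small open disc about the origin removed, with the horizontal line field, and with the marked points at angles $m\pi/2$ on the boundary circle.

An \textit{arc} is a homotopically nontrivial immersed path between marked points, whose lifts to the universal cover are embedded. We draw arcs orthogonal to the boundary at their endpoints. A \textit{grading} of an arc is a continuous real function $\theta$ along it, the \textit{phase}, such that the tangent line has angle $\pi\theta$. We use the following known facts. See \cite[sections 2, 3, and 5]{OPS}, and \cite{HKK,APS,IQZ} for gradings in terms of line fields.
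\begin{enumerate}
\item[(G1)] Each indecomposable object of $\D$ is a band or a string. Bands satisfy $\tau X\cong X$. Strings correspond bijectively to homotopy classes of graded arcs, and $[1]$ adds $1$ to the phase.
\item[(G2)] Let $X$ and $Y$ be strings whose arcs are in minimal position. Then $\bigoplus_n\Hom(X,Y[n])$ has the following basis. There is a shift of the identity if the underlying arcs agree. Each interior crossing gives a morphism of degree $\lceil\theta_X-\theta_Y\rceil$. Each common endpoint at which $Y$ follows $X$, in a fixed rotational order, gives a morphism whose degree is determined by the difference of the phases there.
\item[(G3)] The functor $\tau$ slides both endpoints of an arc, in a fixed direction, to the next marked point, and carries the phase along continuously.
\end{enumerate}

In particular, suppose that a lift of $X$ and a lift of $Y$ to the universal cover have four distinct endpoints and meet in a single transverse crossing. This crossing and its degree persist in minimal position, so
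\begin{equation}\label{eq:cross}
\Hom(X,Y[n])\neq0\qquad\text{for }n=\lceil\theta_X-\theta_Y\rceil.
\end{equation}
We call an arc \textit{peripheral of length $l$} if it is homotopic to a path along the boundary through the angle $l\pi/2$, where $l\geq1$.

\begin{Lemma}\label{lem:ends}
The direction in {\rm(G3)} is counterclockwise. Furthermore,
\begin{enumerate}
\item there are no nonzero morphisms in either direction between a band and an object of $\Q$;
\item a string has exactly two ends, one for each endpoint of its arc; and
\item a peripheral string of length $l$ has ends $E$ and $\tau^lE[1]$ for some $E\in\Q$, and no other peripheral string has the same ends.
\end{enumerate}
The objects $W_1,W_2,W_3$ are strings.
\end{Lemma}

\begin{proof}
Since $\tau^4Q_0=Q_0[2]$, the object $Q_0$ is a string whose arc is fixed by the Dehn twist about the boundary. Thus it is peripheral. If its length were at least $2$, it would cross $Q_{-1}$, whereas no shift of $Q_{-1}$ is an end of $Q_0$. So $\Q$ consists of the four boundary segments with all of their gradings. A full counterclockwise turn adds $2$ to the phase, and this determines the direction in (G3).

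(1) If $X$ is a band and $E\in\Q$, then applying $\tau^4$ gives $\Hom(X,E)\cong\Hom(X,E[2])$. These spaces vanish for large shifts, so they are all zero. The other direction is the same.

(2) For boundary segments this was computed in Lemma \ref{lem:W}. Any other arc can be drawn so that it crosses no boundary segment. At each of its endpoints it lies between two boundary segments, and by (G2) it has one morphism to exactly one of them.

We record how the end depends on the endpoint. If the endpoint lies at angle $m\pi/2$ and has phase $\theta$, then by (G2) the end $E(m,\theta)$ depends only on $m$ and $\theta$. By (G1) and (G3),
\begin{equation}\label{eq:E}
E(m,\theta+1)=E(m,\theta)[1],\qquad E(m+1,\theta+\tfrac12)=\tau E(m,\theta).
\end{equation}

(3) The case $l=1$ is in Lemma \ref{lem:W}. In general, traverse the arc counterclockwise. The phase increases by $\frac12$ as the arc leaves the boundary, by $\frac l2$ as it runs along the boundary, and by $\frac12$ as it returns. By (\ref{eq:E}) its ends are $E$ and $\tau^lE[1]$. The difference of their heights determines $l$, and the lower end then determines the position and the grading of the arc.

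Finally, $W_l$ is an iterated extension of objects of $\Q$, so it has no band summand by (1). It has two ends, so it is a string by (2).
\end{proof}

\subsection{The ends of a rigid object}

\begin{Proposition}\label{prop:rigid}
Let $X\in\D$ be indecomposable and $\nu$-rigid. Then $X$ is a string, and one of the following holds.
\begin{enumerate}
\item $X$ is peripheral of length $l\leq3$. Its ends are $E$ and $\tau^lE[1]$, whose heights differ by at least $\frac32$.
\item The ends of $X$ are $E$ and $\tau^lE[-1]$ with $l\in\{2,3\}$, whose heights differ by at most $\frac12$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The functor $\tau$ has level $\kappa$ and so is forbidden. Hence
\begin{equation}\label{eq:tau}
\Hom(X,\tau X)=0,
\end{equation}
and $X$ is not a band. Let $\gamma$ be its arc.

(i) Suppose that $\gamma$ is peripheral of length $l\geq4$. Fix a lift of $\gamma$, drawn as a half circle on a boundary line of the universal cover. It crosses each of its translates by a distance $0<j<l$ exactly once. The crossing stays transverse as the real number $j$ varies, so its degree $n$ is constant. By (\ref{eq:cross}), $\Hom(X,\tau^jX[n])\neq0$ for $j=1,2,3$. The crossing for $j=3$ also gives $\Hom(\tau^3X,X[1-n])\neq0$, and so $\Hom(X,\tau^4X[n])\neq0$ by Serre duality.

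The intervals $[1,\kappa]-j\kappa$ for $1\leq j\leq4$ cover $4\kappa>\rho$ consecutive integers. Thus one of the levels $n+j\kappa$ is congruent modulo $\rho$ to an element of $[1,\kappa]$. The functor $\tau^4[-2]$ has level $\rho$ and fixes $X$, so $X$ is not $\nu$-rigid. Therefore a peripheral $X$ satisfies (1).

(ii) Suppose that $\gamma$ is not peripheral. View $\Sigma$ as a complete hyperbolic once-punctured torus with a small cusp neighborhood removed. After a homotopy, $\gamma$ agrees outside a collar of the boundary with a geodesic that enters the collar only at its two extremities. We claim that this geodesic is simple.

If not, two of its lifts cross. They do so exactly once, and they end on four distinct boundary lines of the universal cover. By (G3), every $\tau^jX$ agrees with $X$ outside the collar, phases included. So (\ref{eq:cross}) gives an integer $n$ such that $\Hom(X,\tau^jX[n])\neq0$ for all $j\in\Z$. One of the levels $n+j\kappa$ lies in $[1,\kappa]$, which is a contradiction.

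(iii) A simple arc on a once-punctured torus is isotopic to a straight segment from the origin to a primitive vector $v\in\Z^2$. Shrinking the disc if necessary, we may thus assume that $\gamma$ is a straight segment of constant phase $\theta_0$ outside a round collar. It enters the collar at two antipodal points, at angles $\varphi_0$ and $\varphi_0+\pi$. From there it spirals counterclockwise to the marked points through angles $\psi_1$ and $\psi_2$ respectively, which may be negative. We may assume that $\psi_1\leq\psi_2$, and then $\psi_2-\psi_1=m\pi/2$ for an integer $m\geq0$.

The second endpoint is $m+2$ marked points beyond the first, and its phase is larger by $m/2$. By (\ref{eq:E}), the ends of $X$ are $E$ and $\tau^{m+2}E[-1]$. To obtain (2), it remains to show that $m\leq1$.

Suppose that $m\geq2$. In the universal cover of the collar, let $\varphi$ be the angle and let $t\in[0,1]$ increase toward the boundary. The first spiral of $X$ and the second spiral of $\tau X$ have lifts
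$$\varphi=\varphi_0+\psi_1g(t)\qquad\text{and}\qquad\varphi=\varphi_0-\pi+(\psi_2+\tfrac\pi2)g(t),$$
where $g$ increases from $0$ to $1$, with $g'>0$ on $(0,1)$ and $g'(0)=g'(1)=0$. These lifts cross exactly once, where $g(t)=2/(m+1)<1$. The full lifts of the two arcs do not meet elsewhere, since in the plane they follow the segments from the origin to $v$ and to $-v$. At the crossing,
$$\theta_X=\theta_0+\frac{\varphi-\varphi_0}{\pi}-\alpha_1,\qquad\theta_{\tau X}=\theta_0+\frac{\varphi-\varphi_0}{\pi}+1-\alpha_2.$$
Here $\pi\alpha_1$ and $\pi\alpha_2$ are the angles by which the spirals deviate from the inward radial direction toward increasing $\varphi$. The second spiral turns faster, so $-\frac12<\alpha_1<\alpha_2<\frac12$. Hence $-1<\theta_X-\theta_{\tau X}<0$, and $\Hom(X,\tau X)\neq0$ by (\ref{eq:cross}). This contradicts (\ref{eq:tau}).
\end{proof}

\subsection{Main result}

\begin{Theorem}\label{thm:maximal}
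The object $U=W_1\oplus W_2\oplus W_3$ is maximal $\nu$-rigid, and its three summands lie in distinct $\nu$-orbits.
\end{Theorem}

\begin{proof}
By Lemmas \ref{lem:W} and \ref{lem:ends} and Proposition \ref{prop:rigid}, $W_l$ is the peripheral string of length $l$ with lower end $Q_0$. So the three orbits are distinct. Moreover, a peripheral string of length $l\leq3$ lies in the orbit of $W_l$ as soon as its lower end has level zero.

Let $X$ be indecomposable with $U\oplus X$ $\nu$-rigid. Let $E$ and $E'$ be its ends, and represent their levels by $\lambda,\lambda'\in[1,\rho]$.

(i) We first claim that if $\lambda\leq3\kappa$, then $E=\tau^iE'[1]$ for some $i\geq1$ with $i\kappa<\lambda$. Choose $l\in\{1,2,3\}$ with $(l-1)\kappa<\lambda\leq l\kappa$. Write $E=HQ_{l-1}$ with $H=\tau^j[n]$. After multiplying by a power of $\tau^4[-2]$, we may assume that $H$ has level $\lambda-(l-1)\kappa$, and so is forbidden. By (\ref{eq:W}) there is an exact sequence
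$$\Hom(X,HW_{l-1}[-1])\to\Hom(X,E)\to\Hom(X,HW_l)=0.$$
The middle term is nonzero, so the first term is nonzero. Hence $HQ_{l-1-i}[-1]=\tau^{-i}E[-1]$ is an end of $X$ for some $1\leq i\leq l-1$. It is lower than $E$, so it is $E'$. This proves the claim.

(ii) Suppose that one of the two levels, say $\lambda$, is at most $3\kappa$. By (i) and Proposition \ref{prop:rigid}, $X$ is peripheral of length $i$ with lower end $E'$. The level of $E'$ is represented by $\lambda-i\kappa-1\in[0,3\kappa]$. If this number were positive, then (i) applied to $E'$ would show that $E'$ is the higher end. Thus it is zero, and $X$ lies in the orbit of $W_i$.

(iii) Otherwise $\lambda,\lambda'\in[3\kappa+1,4\kappa-2]$, and so $|\lambda'-\lambda|\leq\kappa-3$. Name the ends as in Proposition \ref{prop:rigid}. The possibilities are as follows.
$$\begin{array}{c|ccccc}
E'&\tau E[1]&\tau^2E[1]&\tau^3E[1]&\tau^2E[-1]&\tau^3E[-1]\\ \hline
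\lambda'-\lambda\bmod\rho&\kappa+1&2\kappa+1&3\kappa+1&2\kappa-1&3\kappa-1\\
\text{distance to }\rho\Z&\kappa+1&2\kappa-3&\kappa-3&2\kappa-1&\kappa-1
\end{array}$$
Only the third column can occur. In this case $\lambda-\lambda'=\kappa-3$, which forces $\lambda=\rho$. So $X$ is peripheral of length $3$ and its lower end has level zero. Therefore $X$ lies in the orbit of $W_3$.
\end{proof}

\section{Maximal modification algebras}\label{sec:mma}

We now return to the quotient singularity of section \ref{sec:group}. We need two facts about completion.
\begin{enumerate}
\item[(C1)] The completion of an indecomposable graded CM $R$-module is indecomposable, and two such modules have isomorphic completions if and only if they differ by a degree shift \cite[Lemma 15.2]{Yo}.
\item[(C2)] An $\widehat R$-module $Y$ with $\Ext^1_{\widehat R}(Y,Y)=0$ is the completion of a graded $R$-module \cite[Proposition 6.1]{KMV}. This uses that $k$ has characteristic zero.
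\end{enumerate}

For $1\leq h\leq s$ and $1\leq l\leq3$, represent the object $W_l$ of $\D_h$ by an indecomposable non-projective graded CM $C$-module. It has the form $FX_{h,l}$ for an indecomposable graded CM $R$-module $X_{h,l}\notin\add N$. Set
$$T=N\oplus\bigoplus_{h=1}^s(X_{h,1}\oplus X_{h,2}\oplus X_{h,3}).$$

\begin{Theorem}\label{thm:main}
The completion $\widehat T$ is a maximal modifying $\widehat R$-module with exactly $p-2s$ non-isomorphic indecomposable summands. There is a CM $\widehat R$-module $Y\notin\add\widehat T$ such that $\Hom_{\widehat R}(\widehat T,Y)$ is CM, and $\End_{\widehat R}(\widehat T)$ has infinite global dimension.
\end{Theorem}

\begin{proof}
Since $U$ is $\nu$-rigid, $T$ is modifying by (\ref{eq:ext}) and Lemma \ref{lem:depth}(2). Hence so is $\widehat T$. By Proposition \ref{prop:realize} and Theorem \ref{thm:maximal}, no two of the $X_{h,l}$ differ by a degree shift. By (C1), the number of non-isomorphic indecomposable summands of $\widehat T$ is $(p-5s)+3s=p-2s$.

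To prove maximality, let $X'$ be an indecomposable reflexive $\widehat R$-module such that $\widehat T\oplus X'$ is modifying. Then $\widehat R\oplus X'$ is modifying. By Lemma \ref{lem:depth}(2) with $R$ in place of $N$, the module $X'$ is CM and $\Ext^1_{\widehat R}(X',X')=0$. By (C2), $X'=\widehat X$ for an indecomposable graded CM module $X$, and $T\oplus X$ is modifying.

We may assume that $X\notin\add N$. Then $FX$ is an indecomposable non-projective graded CM $C$-module. After a degree shift, it lies in some $\D_h$. By Lemma \ref{lem:depth}(2) and (\ref{eq:ext}), the object $U\oplus FX$ is $\nu$-rigid. Theorem \ref{thm:maximal} gives $FX\cong\nu^jW_l$ for some $j$ and $l$. Thus $X\cong X_{h,l}(-jd)$, and $X'\in\add\widehat T$.

Finally, take a band in $\D_1$, for instance the first complex in (\ref{eq:bands}). Represent it by $FY_0$, where $Y_0$ is an indecomposable graded CM $R$-module, and set $Y=\widehat{Y_0}$. Since bands are not strings, $Y\notin\add\widehat T$ by (C1). By Lemma \ref{lem:ends}(1) and (\ref{eq:ext}), $\Ext^i_C(FT,FY_0)=0$ for all $i\geq1$. Hence $\Hom_{\widehat R}(\widehat T,Y)$ is CM by Lemma \ref{lem:depth}(1). It is not projective over $\End_{\widehat R}(\widehat T)$, because $Y\notin\add\widehat T$. Over a symmetric order a CM module is Gorenstein projective, and a Gorenstein projective module of finite projective dimension is projective. So this module has infinite projective dimension.
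\end{proof}

\begin{proof}[Proof of Theorem C]
Take $G$ as in section \ref{sec:group}; it does not depend on $s$. Let $T_0=\widehat S$. It has $p$ summands and gives an NCCR, and every NCCR is an MMA \cite{IW}. For $1\leq s\leq r$ let $T_s$ be the module $\widehat T$ of Theorem \ref{thm:main}. This gives (1) and (2).

If $T_s$ is a summand of a modifying module $T'$, then $\add T'=\add T_s$ by maximality. The two endomorphism rings are then Morita equivalent, so (3) follows from (2). The Grothendieck group of perfect complexes over $\End_{\widehat R}(T_s)$ is free of rank $p-2s$. This group is a derived invariant, which proves (4).
\end{proof}

\begin{proof}[Proof of Corollary D]
Let $d=n+1$. The stable category $\sCM\,\widehat R$ is Hom-finite and $n$-Calabi--Yau by Auslander--Reiten duality. By Lemma \ref{lem:depth}(1) with $R$ in place of $N$, two CM modules satisfy $\underline{\Hom}(X,Y[i])=0$ for $0<i<n$ exactly when $\Hom_{\widehat R}(X,Y)$ is CM. Thus $\widehat S$ is $n$-cluster tilting by \cite[Theorem 1.10]{IW}. By Theorem \ref{thm:main}, $T_1$ is maximal $n$-rigid, and the module $Y$ shows that it is not $n$-cluster tilting.
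\end{proof}

\begin{Example}\label{ex:59}
Let $d=5$ and $r=1$. The size of $p$ was used only to obtain (\ref{eq:separate}) and (\ref{eq:translates}), and we check these directly. Take
$$\phi(x,y,z)=14x-11y+z=5(3x-2y)+(z-x-y).$$
The form $z-x-y$ takes values in $[-2,2]$ on the $\epsilon_I$ and in $[-2,0]$ on the $q_i$, so its absolute value on $\Omega$ is at most $4$. Hence $\phi$ vanishes on $\omega\in\Omega$ only if both $3x-2y$ and $z-x-y$ do, that is, only if $\omega\in\Z w$. We have
$$\phi(\epsilon_1),\ldots,\phi(\epsilon_5)=14,15,-11,-10,-8,\qquad\phi(q_1),\ldots,\phi(q_5)=0,4,18,19,24.$$
Thus $\phi(\Omega)\subset[-53,53]$, and (\ref{eq:separate}) holds for $p=59$. Taking $t_1=25$ gives $\Theta=\{1,6,7,21,25\}$, as in Example \ref{ex:intro}.
\end{Example}

\begin{Remark}
The assumption $d\geq5$ enters twice. The labeling (\ref{eq:labels}) uses five variables, and the rigidity of $W_3$ in Lemma \ref{lem:W} requires $\kappa\geq3$. For the second reason, a different labeling of $B$ would not extend the argument to dimension four.
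\end{Remark}

\appendix
\section{Proof of Lemma \ref{lem:monomials}}\label{app}

The second coordinate of $\epsilon_I$ lies in $[0,3]$, that of $q_j-q_i$ lies in $[-2,2]$, and that of $w$ is $3$. Hence $m\in\{0,1\}$. If $J$ is the complement of $I$, then $\epsilon_J=w-\epsilon_I$. This reduces the case $m=1$ to the case $m=0$.

So suppose that $\epsilon_I=q_j-q_i$. Then $I\subseteq\{1,\ldots,5\}$. The first coordinate of $\epsilon_I$ is the size of $I\cap\{1,2\}$, and the second is the size of $I\cap\{3,4,5\}$. The elements $1,\ldots,5$ contribute $0,1,0,1,3$ to the third coordinate. If $j<i$, then $q_j-q_i$ has a negative coordinate and there is no solution. If $j=i$, then $I$ is empty, which corresponds to the trivial path. The remaining cases are listed below.
$$\begin{array}{c|c|c|c}
(i,j)&q_j-q_i&I&\text{nonzero paths}\\ \hline
(1,2)&(1,1,1)&\{2,3\},\ \{1,4\}&a,\ a'\\
(1,3)&(2,1,1)&\{1,2,3\}&ba\\
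(1,4)&(2,1,2)&\{1,2,4\}&b'a'\\
(1,5)&(3,2,4)&\text{none}&\text{none}\\
(2,3)&(1,0,0)&\{1\}&b\\
(2,4)&(1,0,1)&\{2\}&b'\\
(2,5)&(2,1,3)&\text{none}&\text{none}\\
(3,4)&(0,0,1)&\text{none}&\text{none}\\
(3,5)&(1,1,3)&\{1,5\}&c\\
(4,5)&(1,1,2)&\{2,4\}&c'
\end{array}$$
In each row the last two columns agree under the labeling (\ref{eq:labels}). \qed

\end{document}
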